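\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\interior}{int}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}}

\title{Rectangular diagrams of surfaces: a simpler proof of representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Prasolov proved that the surfaces defined by rectangular diagrams are convex in Giroux's sense, and that they represent all convex surfaces with Legendrian boundary in the three-sphere. The diagram of the boundary can be prescribed if it is long enough. We give a simpler proof of this theorem in full generality. The diagram is read off from the intersection of the surface with finitely many pages of an open book, and closed intersection curves are ignored. Neither the open book foliation nor the characteristic foliation has to be brought to a normal form.
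\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rectangular diagrams connect the combinatorics of links with contact topology. They allow one to simplify the unknot monotonically~\cite{Dyn}, and the obstructions to simplifying other links are Legendrian in nature~\cite{DP0}.

I.\,Dynnikov and M.\,Prasolov extended this language to surfaces in~\cite{DP1}. Their main result, \cite[Theorem~2]{DP1}, says that `rectangular' surfaces are convex in the sense of E.\,Giroux~\cite{Gi}, and that every convex surface with Legendrian boundary can be deformed to a `rectangular' one through convex surfaces. It underlies their method for distinguishing Legendrian knots~\cite{DP2}. Moves relating different diagrams of one surface are studied in~\cite{DP3,DP4}.

The only earlier proof known to us is the original one, and most of it deals with two singular foliations. The characteristic foliation is made `very nice', a convexity criterion is proved for such foliations, and the Giroux graph is modified in several stages. The open book foliation is made generic, its closed leaves are broken by finger moves, and its arcs are pulled tight in all pages at once. Finally, the bifurcations of the characteristic foliation along the resulting isotopy are examined and circumvented.

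Our main observation is that no isotopy is needed to find the diagram. Suppose that a rectangular graph cuts the surface into discs. We look only at the pages containing edges of the graph, and record which points of the binding are joined there by arcs of the surface. Between these pages we interpolate by the fewest possible saddles. This gives a rectangular diagram. Its surface is again cut by the graph into discs, because a subsurface of a disc is planar. If the graph is connected, Alexander's theorem shows that the two surfaces are isotopic.

The contact part of the proof needs no information about singularities or separatrices. It uses one linear inequality that expresses convexity, and the classical facts listed in Subsection~\ref{convex-def}. One of these, the uniqueness of the tight structure on a ball, replaces the analysis of bifurcations. It comes from the same paper of Ya.\,Eliashberg~\cite{Eli} as the connectedness of the contactomorphism group of~$\mathbb S^3$, which both proofs use.

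Several ingredients are borrowed. The plan of making a Legendrian graph on the surface rectangular and then treating the complementary discs is that of~\cite{DP1}. So are the contact field used for part~(i) of the theorem and the staircase approximation behind Proposition~\ref{rect}; see also~\cite{Pra}. Our movies are a variant of the movie diagrams of~\cite{DP3}. The count in Lemma~\ref{interpolate} is the distance formula for non-crossing matchings found in~\cite{Sav}. Ignoring closed curves amounts to the surgery familiar from~\cite{Ben}. Proposition~\ref{exist} is a form of the Legendrian realization principle~\cite{Kan,Ho}, and Proposition~\ref{unique} adapts V.\,Colin's discretization argument~\cite{Col}. All these statements are proved below.

Section~\ref{diagrams} contains the construction of the diagram. Section~\ref{graphs} deals with Legendrian graphs. The theorem is stated and proved in Section~\ref{convex}.

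\section{Rectangular diagrams of a surface}\label{diagrams}

\subsection{Definitions}
Write the points of $\mathbb S^3\subset\mathbb C^2$ as $(\sqrt{1-s}\,e^{i\varphi},\sqrt s\,e^{i\theta})$, where $(\theta,\varphi)\in\mathbb T^2$ and $s\in[0,1]$. In the notation of~\cite{DP1}, $s=\sin^2(\pi\tau/2)$. Put
$$\rho=\frac s{1-s},\qquad\alpha=(1-s)\,d\varphi+s\,d\theta,\qquad\xi_\pm=\ker\bigl((1-s)\,d\varphi\pm s\,d\theta\bigr).$$
The circle $B_0=\{s=0\}$ is the binding of an open book whose \emph{pages} are the closed discs $\theta=\mathrm{const}$. The circle $B_1=\{s=1\}$ consists of the \emph{centres} of the pages.

For $v\in\mathbb T^2$, the \emph{fibre} $\widehat v$ is the arc from $B_0$ to $B_1$ on which $(\theta,\varphi)=v$. A finite union of fibres is a \emph{rectangular graph}; its vertices are its points on $B_0\cup B_1$. A \emph{rectangular diagram of a link} is a finite set $R\subset\mathbb T^2$ that has zero or two points on each circle $\theta=\mathrm{const}$ or $\varphi=\mathrm{const}$. It defines the link $\widehat R=\bigcup_{v\in R}\widehat v$, and splits into \emph{components} as $\widehat R$ does.

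A \emph{surface with corners} is a compact part of a $C^1$-surface in $\mathbb S^3$ bounded by disjoint piecewise $C^1$ simple closed curves without cusps. It may be closed, disconnected, or non-orientable. `Smooth' will mean $C^\infty$.

\begin{defi}
A \emph{rectangle} is a product $I\times J\subset\mathbb T^2$ of two closed arcs. Two rectangles are \emph{compatible} if they have at most corners in common, or can be written as $I\times J$ and $I'\times J'$ with $I'\subset\interior I$ and $J\subset\interior J'$. A finite set $\Pi$ of pairwise compatible rectangles is a \emph{rectangular diagram of a surface} if the set $\partial\Pi$ of corners belonging to just one rectangle has at most two points on each circle $\theta=\mathrm{const}$ or $\varphi=\mathrm{const}$.

For a rectangle $r$, let $h_r$ be the bounded harmonic function on $\interior r$ with boundary values $0$ on the sides $\varphi=\mathrm{const}$ and $1$ on the sides $\theta=\mathrm{const}$. The \emph{tile} $\widehat r$ is the closure of the surface $\rho=\tan(\pi h_r/2)$, and $\widehat\Pi=\bigcup_{r\in\Pi}\widehat r$.
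\end{defi}

Let us recall the shape of $\widehat\Pi$. By the reflection principle, near a corner $v=(\theta_0,\varphi_0)$ the tile has the equation $\rho=g\,|\varphi-\varphi_0|/|\theta-\theta_0|$, with $g$ smooth and $g(v)=1$. Hence along $\widehat v$ it is tangent to $\xi_-$ if $v$ is the bottom left or top right corner, and to $\xi_+$ otherwise. Reflection in the sides shows that the tile is $C^1$ and orthogonal to $B_0\cup B_1$ at its four vertices. Overlapping rectangles give disjoint tiles by the maximum principle. Thus $\widehat\Pi$ is a surface with corners bounded by $\widehat{\partial\Pi}$.

\subsection{Movies}
A \emph{state} is a finite set of closed arcs of $B_0$ such that any two are disjoint or one lies in the interior of the other. A \emph{chain} is a sequence of arcs $J_1,\dots,J_k$ with disjoint interiors, each beginning where the previous one ends. If they cover $B_0$, the chain is \emph{closed}, and $k$ must be even.

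An \emph{event} is a passage from a state $A$ to a state $A'$ in which the arcs of a chain belong alternately to $A\setminus A'$ and $A'\setminus A$, while all other arcs are common to $A$ and $A'$ and contain no endpoint of any $J_i$.

A \emph{movie} is a family of states parametrized by $\theta\in\mathbb S^1$ and changing by finitely many events. We require that no arc be present all the time, and that the times at which a given point of $B_0$ is an endpoint form a connected set.

\begin{lemm}\label{movie}
Given a movie, take the rectangles $\overline I\times J$, where $I$ is a maximal open interval during which the arc $J$ is present. They form a rectangular diagram of a surface~$\Pi$.
\end{lemm}

\begin{proof}
Let two distinct rectangles $\overline I\times J$ and $\overline{I'}\times J'$ meet. If $I\cap I'=\varnothing$, then $J$ and $J'$ belong to one chain, so only corners are shared. Otherwise they belong to one state, and we may assume $J\subset\interior J'$. In the events at the ends of $I$, the arc $J'$ can be neither in the chain nor a common arc. Hence $\overline{I'}\subset I$.

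A point $(\theta,\varphi)$ lies in $\partial\Pi$ exactly when $\varphi$ is an extreme point of a non-closed chain at time $\theta$, that is, when $\varphi$ starts or ceases to be an endpoint. This happens at most twice for each $\theta$ and for each $\varphi$.
\end{proof}

Apart from isolated points of $B_0$, a page without an event meets $\widehat\Pi$ in one chord for each arc of the state. A page with an event meets it in the chords of the common arcs and in the fibres joining the centre to the endpoints of the~$J_i$.

If two states have the same endpoints, their chords together form disjoint cycles, which we call the \emph{cycles} of the pair.

\begin{lemm}\label{interpolate}
Any two states $A,A'$ with the same endpoints are connected by events with closed chains so that the surface swept out consists of discs, one for each cycle of $(A,A')$. One can arrange that every arc of $A$ is removed at some moment.
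\end{lemm}

\begin{proof}
A state is the same thing as a system of disjoint chords in a disc together with a choice of the complementary region containing the centre. An event with a closed chain of length two moves the centre across a chord and does not affect the topology of the surface. So we can move the centre wherever we like. We begin by moving it across every chord.

Let each state have $m$ chords, and let there be $c$ cycles. If $c<m$, consider the chords of $A'$ that are not chords of $A$, and choose one, $ab$, that cuts off a minimal arc of $B_0$. The endpoints inside this arc are paired by common chords, so $ab$ crosses no chord of $A$. Move the centre to the region of $A$ containing $ab$. This region is adjacent to the chords $aa'$ and $bb'$ of $A$. An event with a closed chain of length four, a saddle, replaces them by $ab$ and $a'b'$. This increases $c$ by one.

After $m-c$ saddles we reach the chords of $A'$, and we move the centre to its final place. The swept surface consists of $m$ discs and $m-c$ bands, so its Euler characteristic is $c$. It has $c$ boundary circles and no closed component. Therefore it is a union of $c$ discs.
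\end{proof}

\subsection{Reading a diagram off finitely many pages}
Let a surface with corners $F$ contain a rectangular graph $G\supset\partial F$. We call $F$ \emph{standard along $G$} if it is smooth outside the vertices, is tangent to $\xi_+$ or to $\xi_-$ along each edge, and near each vertex lies in a surface
\begin{equation}\label{model}
\varphi=\varphi_0+\rho f(\theta)\quad\text{(vertex on $B_0$)},\qquad
\theta=\theta_0+\rho^{-1}f(\varphi)\quad\text{(vertex on $B_1$)},
\end{equation}
where $f$ is a smooth function on the circle with simple zeros. The components of $F\setminus G$ are called \emph{faces}.

\begin{prop}\label{read}
Let $\Lambda$ be a connected rectangular graph and $F$ a surface with corners such that $G=F\cap\Lambda$ is a union of edges. Suppose that $F$ is standard along $G$, that all faces are open discs, and that the other edges of $\Lambda$ meet $G$ only on $B_1$. Then there are a rectangular diagram of a surface $\Pi$ and a surface $F'$ such that:
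\begin{enumerate}
\item $F'$ is obtained from $\widehat\Pi$ by an isotopy, which can be taken arbitrarily $C^1$-small, through surfaces that have boundary $\partial F$ and meet $\Lambda$ exactly in $G$;
\item $F'$ is the image of $F$ under a smooth isotopy of $\mathbb S^3$ supported away from $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
\step1 Record the intersections.

Let $P_1,\dots,P_n$ be the pages containing edges of $\Lambda$, at angles $\theta_1,\dots,\theta_n$ in cyclic order. Perturb $F$ away from $\Lambda$ so that it is transverse to $B_0$ and, except at the centres, to these pages. Near $G$ this holds already. Then $F\cap P_j$ consists of \emph{chords} with both ends on $B_0$, \emph{legs} from the centre to $B_0$, loops based at the centre, circles, and isolated points of $B_0$. Let $\Delta$ be the graph formed by the chords and legs in all the $P_j$. It contains $G$.

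Suppose that the centre of $P_j$ lies in $F$. By~\eqref{model}, the page cuts $F$ near this point into sectors, which are alternately \emph{positive} ($\theta>\theta_j$) and \emph{negative}. Loops do not cross legs, so the angle of $F$ between two consecutive legs contains an even number of ends of loops. Its first and last sectors therefore have the same sign. Give this sign to the corresponding arc of $B_0$ between the ends of the two legs. These arcs form a chain with alternating signs, which is closed unless the centre lies on~$\partial F$.

To each chord in $P_j$ assign the arc of $B_0$ that it separates from the centre. These arcs together with the positive (negative) arcs of the chain, if there is one, form a state $A_j^+$ (respectively, $A_j^-$). The passage from $A_j^-$ to $A_j^+$ is an event or is trivial.

\step2 Interpolate.

The states $A_j^+$ and $A_{j+1}^-$ have the same endpoints, namely the points of $F\cap B_0$ near which $F$ enters the wedge $\theta_j<\theta<\theta_{j+1}$. Connect these states by Lemma~\ref{interpolate}. Near each point of $F\cap B_0$ the surface is a disc or a single sector, so we obtain a movie. Let $\Pi$ be its diagram.

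The surface $\widehat\Pi$ has the same pattern of chords and legs in the $P_j$ as $F$ does. Thus it contains a copy of $\Delta$, which includes $G$ itself. It has the same boundary as $F$ and approaches it from the same side. The two surfaces are also tangent along $G$. Indeed, each of them is tangent to $\xi_-$ along an edge exactly when the arc of the chain following that edge is positive or the preceding one is negative.

Let $e\subset P_j$ be an edge of $\Lambda$ outside $G$. It crosses no chord, and its end on $B_0$ is not in $F$. Hence it can meet $\widehat\Pi$ only at the centre.

\step3 The new faces are discs.

Let $U$ be a regular neighbourhood of $\Delta$ in $F$. Consider a boundary circle of $U$ that is not in $\partial F$. It follows chords and legs on the side facing one fixed wedge. At a point of $B_0$ it passes to the other wall of that wedge, and at a centre it passes to an adjacent leg. So these circles trace precisely the cycles of the pairs $(A_j^+,A_{j+1}^-)$. By Lemma~\ref{interpolate}, $\widehat\Pi$ is homeomorphic, identically on $G$, to $U$ with all these circles capped by discs.

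The part of $U$ lying in a face of $F$ is planar, so capping turns it into one open disc and some spheres. Delete from $\Pi$ the rectangles of these spheres. Now all components of $\widehat\Pi\setminus G$ are open discs.

\step4 Compare the surfaces.

Since $\widehat\Pi$ and $F$ are tangent along $G$, a linear interpolation cut off close to $G$ is $C^1$-small and makes $\widehat\Pi$ coincide with $F$ near $G$. Smoothing the result elsewhere gives $F'$.

Near the centre of $P_j$ we interpolate the coordinate $\theta$. This creates no intersection with an edge $e$ as above. Indeed, suppose that $e$ leaves the centre between two legs bounding an angle of $F$. Loops do not cross $e$, so the sector of $F$ over $e$ has the sign of the corresponding arc of the chain. Thus, over $e$, both surfaces lie on the same side of $P_j$. This proves~(1).

Let $K$ be the union of $\Lambda$ and a small closed regular neighbourhood of $G$ in $F$. The remaining parts of $F$ and $F'$ are two systems of disjoint discs in $\mathbb S^3\setminus K$ that coincide near their boundaries. Since $K$ is connected, every smooth sphere in $\mathbb S^3\setminus K$ bounds a ball there, by Alexander's theorem. The usual innermost circle argument now gives~(2).
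\end{proof}

\section{Legendrian graphs}\label{graphs}

\subsection{Definitions. Extension of isotopies}
Contact notions refer to $\xi_+=\ker\alpha$. A contact vector field $X$ is determined by its \emph{Hamiltonian} $\alpha(X)$, which can be any smooth function.

A \emph{Legendrian graph} is a finite embedded graph whose edges are $C^1$-arcs tangent to $\xi_+$, with distinct tangent rays at each vertex. An \emph{isotopy} of Legendrian graphs is a family of them in which, after a subdivision, every edge varies $C^1$-continuously as a regularly parametrized arc. Legendrian links are \emph{equivalent} if they are isotopic in this sense.

We call a Legendrian graph \emph{tame} if its edges are smooth and are geodesic near the vertices. Every subdivision of a rectangular graph is tame. The short Legendrian geodesics issuing from a point $p$ form the \emph{flat disc} at $p$. For $p\in B_0$ this is the disc $\varphi=\mathrm{const}$.

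Put $x=\theta-\varphi$, so that $\alpha=d\varphi+s\,dx$. The functions $x$ and $s$ are the longitude and the height on the base $\mathbb S^2$ of the Hopf fibration, and the arcs $\widehat v$ project to meridians. A Legendrian arc is determined by its Hopf projection and its initial point. When the projection is deformed with fixed ends, the final point of the lift shifts in proportion to the area swept.

Hence any $C^1$-small change of the projections of the edges, with ends fixed, lifts to a $C^1$-small isotopy of the graph, once the areas are restored by small bumps. This also works in families. We use it to achieve general position and to approximate graphs by tame ones. Likewise, an isotopy between tame graphs can be approximated by a smooth isotopy through tame graphs. Here and below the subdivision points of an isotopy count as vertices.

\begin{lemm}\label{extend}
Given an isotopy between tame graphs $\Lambda_0$ and $\Lambda_1$, there is an isotopy $\Psi_\tau$ of $\mathbb S^3$ that carries $\Lambda_0$ to $\Lambda_1$ through tame graphs and is smooth and contact outside the vertices. Near each vertex it takes the flat disc to a flat disc and preserves $\alpha$ at its points. If the given isotopy is constant near a subgraph, then $\Psi_\tau$ is the identity near that subgraph.
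\end{lemm}

\begin{proof}
We may assume that $\Lambda_\tau$ is a smooth family of tame graphs, with velocity $w_\tau$. If a Hamiltonian equals $\alpha(w_\tau)$ on $\Lambda_\tau$, then its field differs from $w_\tau$ by a vector tangent to the edges, as in the isotopy extension theorem \cite[Theorem~2.6.2]{Ge}. This condition survives partitions of unity. So it suffices to find suitable Hamiltonians near the vertices.

Composing with a path in $U(2)$, we may assume that the vertex stays at $s=\varphi=0$. The edges are then rays $x=x_i(\tau)$ in the disc $\varphi=0$. Choose $a_\tau(x)$ with $a_\tau(x_i)=\dot x_i$, and a compactly supported function $\eta$ equal to $1$ near $0$. Take the Hamiltonian
\begin{equation}\label{turn}
s\,a_\tau(x)\,\eta(\varphi/s).
\end{equation}
It is smooth outside the vertex. Its field commutes with the dilations of $(s,\varphi)$, so no trajectory reaches the vertex in finite time, and the flow is continuous there. Near the punctured flat disc the field is $a_\tau\partial_x-sa_\tau'\partial_s$. This field preserves $\alpha$ and the disc, and turns the rays as required.
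\end{proof}

\subsection{Making a graph `rectangular'}

\begin{prop}\label{rect}
Let $\Lambda$ be a Legendrian graph with a rectangular subgraph $\Lambda'$. Then $\Lambda$ is isotopic, relative to $\Lambda'$, to a rectangular graph. If the other edges leave $\Lambda'$ along fibres in generic directions, the isotopy can be taken constant near $\Lambda'$.
\end{prop}

\begin{proof}
Move all vertices to $B_0\cup B_1$ by a contact isotopy supported away from $\Lambda'$. Perturb each edge outside $\Lambda'$ so that its interior misses $B_0\cup B_1$ and it consists alternately of segments of fibres and of \emph{slanted} arcs, on which $x$ is a regular parameter. The first and last pieces are to be segments of fibres.

The \emph{front} of a slanted arc is its projection to $\mathbb T^2$, and has slope $d\varphi/d\theta=-\rho$. In general position the fronts have only finitely many double points, and the fibre segments and the edges of $\Lambda'$ project to distinct points. Each front avoids these points, except that it ends at the projections of its two adjacent segments.

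Mark the lower end (in the sense of $s$) of each fibre segment by $0$ and the upper end by $1$. Mark the two points over each double point in the same way. Add further marked points on the slanted arcs so that the marks alternate along each edge. We shall slide each point marked $i$ along its fibre to $B_i$. Generically this produces distinct vertices.

Let $e$ be a slanted piece between consecutive marked points $p$ and $q$, marked $0$ and $1$. Put $v_e=(\theta(q),\varphi(p))$. Let $T_e\subset\mathbb T^2$ be the triangle bounded by the front of $e$ and the horizontal and vertical segments joining its ends to $v_e$.

We can arrange that these triangles avoid the projection of $\Lambda'$, and meet one another and the projections of fibre segments only at the ends of their fronts. Indeed, two fronts may leave a double point, or the projection of a fibre segment, into the same quadrant. But then the flatter one starts at a mark $0$ and the steeper one at a mark $1$. If the pieces are short, a line of intermediate slope separates their triangles. Choose first the pieces adjacent to all double points and fibre segments, and then make the others much shorter.

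The Hopf projection of $e$ is a graph $s=s_e(x)$ crossing the narrow lune between the meridians of $p$ and $q$. For small $\varepsilon\geqslant0$, let $e_\varepsilon$ be the path of two geodesic segments in this lune that goes from height $\varepsilon$ on the first meridian, through a point of the equator, to height $1-\varepsilon$ on the second. Choose the middle point so that $e_\varepsilon$ divides the area of the lune as $s_e$ does. Then $e_0$ is a meridian, and it lifts to $\widehat{v_e}$.

Fix a small $\varepsilon>0$ and deform each $s_e$ linearly into the function whose graph is $e_\varepsilon$. The areas are preserved, so this lifts to a deformation of $\Lambda$ in which the marked points slide along fibres and the fronts keep their ends. Outside a short interval, the new function is close to $0$ on the side of $p$ and close to $1$ on the side of $q$. So the front moves towards $v_e$ and stays in $T_e$, and the graph remains embedded. Finally, let $\varepsilon$ tend to $0$.
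\end{proof}

\section{Giroux's convex surfaces}\label{convex}

\subsection{Definitions and classical facts}\label{convex-def}

\begin{defi}
A surface with corners $F$ is \emph{convex} if $\partial F$ is Legendrian and $F$ is transverse to a contact vector field $X$ defined near $F$ up to sign.

An \emph{equivalence} of convex surfaces is an isotopy through convex surfaces with corners that is $C^1$ outside finitely many boundary points, and in which the tangent plane depends continuously on the point and the time. An \emph{equivalence of pairs} $(L,F)$ is an isotopy of $L\cup F$ that restricts to equivalences of the Legendrian link $L$ and of the convex surface $F$.
\end{defi}

Let $H=\alpha(X)$, $u=H|_F$, and $\beta=\alpha|_F$, and write $d\beta$ for $d\alpha|_F$. A local orientation of $F$ selects a sign for $X$. Thus $u$ is a \emph{twisted} function: it changes sign with the orientation. Since $\iota_X(\alpha\wedge d\alpha)=H\,d\alpha+\alpha\wedge dH$, transversality means that
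\begin{equation}\label{omega}
\Omega(u):=u\,d\beta+\beta\wedge du>0.
\end{equation}
We call a twisted $C^1$-solution of~\eqref{omega} a \emph{dividing function}. Any such solution can be $C^1$-approximated by the restriction of a smooth Hamiltonian defined up to sign. So a surface with Legendrian boundary is convex if and only if it has a dividing function. We take dividing functions to be smooth where the surface is.

Convexity is a $C^1$-open condition. Where $F$ is tangent to $\xi_+$, for instance at a corner, \eqref{omega} merely prescribes the sign of $u$. Along a Legendrian arc $\gamma\subset F$ the form $\Omega(u)$ depends only on $u|_\gamma$ and the tangent planes of $F$, and the zeros of $u|_\gamma$ are simple.

For a component $K$ of $\partial F$, let $\tb_+(K;F)$ be the number of turns that $\xi_+$ makes relative to $F$ along $K$. The framing of $F$ is that of $X$, and $\xi_+$ passes through $X$ exactly at the zeros of $u$, always in the negative direction. This gives the well-known formula~\cite{Kan,Ho}
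\begin{equation}\label{tb}
\#\{p\in K: u(p)=0\}=-2\tb_+(K;F).
\end{equation}

A \emph{standard collar} of a Legendrian knot is an annulus $\{t=0,\ 0\leqslant y\leqslant\varepsilon\}$ in coordinates $(y,z,t)$, $z\in\mathbb S^1$, in which the knot is $y=t=0$ and $\xi_+=\ker(\sin z\,dy+\cos z\,dt)$. Besides Gray's stability theorem and the neighbourhood theorem for Legendrian curves~\cite{Ge}, we use the following facts.
\begin{itemize}
\item[(F1)] The structure $\xi_+$ is tight~\cite{Ben}. Hence, on a smooth convex disc with Legendrian boundary, the zero set of a dividing function has no closed component (Giroux's criterion, \cite[Theorem~3.5]{Ho}).
\item[(F2)] A smooth disc whose boundary has a standard collar becomes convex after a $C^\infty$-small perturbation fixed on the collar \cite[Proposition~3.1]{Ho}.
\item[(F3)] Two tight contact structures on a ball that coincide near the boundary are related by a diffeomorphism equal to the identity near the boundary \cite[\S2.1]{Eli}.
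\item[(F4)] The group of coorientation-preserving contactomorphisms of $(\mathbb S^3,\xi_+)$ is connected \cite[\S2.4]{Eli}.
\end{itemize}

\subsection{The representability theorem}

\begin{theo}[Dynnikov--Prasolov]\label{main}
{\rm(i)} The surface $\widehat\Pi$ of any rectangular diagram $\Pi$ is convex with respect to both $\xi_+$ and $\xi_-$. Each component $S$ of $\partial\Pi$ satisfies $|S|\geqslant-2\tb_+(\widehat S;\widehat\Pi)$.

{\rm(ii)} Let a Legendrian link $L$ be equivalent to $\widehat R$, where $R$ is a rectangular diagram of a link, and let a convex surface with corners $F$ meet $L$ in a sublink of $\partial F$. Assume that $|S|\geqslant-2\tb_+(K;F)$ whenever $K$ is a component of $L\cap F$ and $S$ is the corresponding component of $R$. Then $(L,F)$ is equivalent to $(\widehat R,\widehat\Pi)$ for some rectangular diagram of a surface $\Pi$.
\end{theo}

\begin{proof}[Proof of part (i)]
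On the tile of $r=[\theta_1,\theta_2]\times[\varphi_1,\varphi_2]$, oriented by $d\theta\wedge d\varphi$, put
$$u=s\,a(\theta)+(1-s)\,b(\varphi),\qquad a=\cos\frac{\pi(\theta-\theta_1)}{\theta_2-\theta_1},\qquad b=-\cos\frac{\pi(\varphi-\varphi_1)}{\varphi_2-\varphi_1}.$$
Then
$$\Omega(u)=b\,ds\wedge d\theta-a\,ds\wedge d\varphi+s(1-s)(b'-a')\,d\theta\wedge d\varphi.$$
In the interior of the tile, where $s$ is a function of $\theta$ and $\varphi$, this equals
$$\bigl(-as_\theta-bs_\varphi+s(1-s)(b'-a')\bigr)\,d\theta\wedge d\varphi.$$
Compare $h_r$ with its reflections in vertical and horizontal lines by the maximum principle. This shows that $h_r$, and hence $s$, decreases towards the vertical midline of $r$ and increases towards the horizontal one. So $as_\theta\leqslant0$ and $bs_\varphi\leqslant0$, and the last term is positive.

On a side of the tile we have $a=\pm b$ and $|b|=1$, and the tangent plane is $\xi_\pm$. The value of $\Omega(u)$ on its basis $\partial_s$, $(1-s)\partial_\theta\mp s\partial_\varphi$ is $b\ne0$. At the vertices $|u|=1$ and $du=0$. Thus $\Omega(u)>0$ on the closed tile.

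Along a common side, the functions of two tiles differ to first order only by sign. Since both satisfy~\eqref{omega}, the two orientations are opposite. So the functions combine into a dividing function on $\widehat\Pi$. It has at most one zero on each side, and~\eqref{tb} gives the inequality. The reflection $\theta\mapsto-\theta$ takes tiles to tiles and exchanges $\xi_+$ with $\xi_-$.
\end{proof}

\subsection{Elementary deformations}
Let $F$, $X$, and $u$ be as above. We shall use four standard operations.

\smallskip\noindent\emph{Pushing.}
Let $\Lambda\subset F$ be a graph containing $\partial F$, and let $Z\subset\Lambda$ be closed. Let a surface $N$ without boundary contain a neighbourhood of $Z$ in $\Lambda$ and be transverse to $X$ along $Z$. In the flow coordinates of $X$, the part of $N$ over a neighbourhood of $Z$ in $F$ is the graph of a function vanishing on $\Lambda$. Cut this function off and multiply it by $\tau\in[0,1]$. All the resulting graphs are transverse to $X$. We obtain a $C^0$-small equivalence, fixed on $\Lambda$, after which $F$ lies in $N$ near $Z$.

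\smallskip\noindent\emph{Thickening.}
Let $F$ be smooth. In the flow coordinates $F\times(-\varepsilon,\varepsilon)$ we have $\xi_+=\ker(\beta+u\,dt)$, where $t$ is twisted like $u$. Let $\chi(t)$ be an even cut-off function, equal to $1$ near $0$ and positive exactly on $(-\varepsilon,\varepsilon)$. The field with Hamiltonian $\chi H$ is $\chi\,\partial_t+\chi'uY$, where $Y$ is the field on $F$ defined by $\iota_Y\Omega(u)=\beta$. The field $Y$ is tangent to every Legendrian curve in $F$, in particular to $\partial F$. So the new flow identifies $F\times(-\varepsilon,\varepsilon)$ with the whole of $\bigl(F\times\mathbb R,\ker(\beta+u\,dt)\bigr)$. The graph of any twisted function vanishing on $\partial F$, however large, is thus a convex surface equivalent to $F$.

\smallskip\noindent\emph{Sliding.}
Near a smooth Legendrian arc or knot $\gamma$ choose coordinates with $\xi_+=\ker(dt-y\,dz)$ and $\gamma=\{y=t=0\}$. The Hamiltonian $b(z)t-c(z)y$, taken with respect to this form and cut off away from $\gamma$, moves $\gamma$ along itself with velocity $c$ and rescales the form along $\gamma$ at the rate $b$. Hence a contact isotopy preserving $\gamma$ can reparametrize $u|_\gamma$ and multiply it by any positive function. If $\gamma$ is an arc, we do nothing near its ends.

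\smallskip\noindent\emph{Splicing.}
Let $Z\subset F$ be a finite union of points, smooth Legendrian arcs, and smooth Legendrian knots. Suppose that $F$ is tangent to $\xi_+$ at these points and at the ends of the arcs, and that its tangent plane is Lipschitz near $Z$. If $u_0$ solves~\eqref{omega} near $Z$, then some dividing function equals $u_0$ near $Z$ and equals $u$ outside a slightly larger neighbourhood. Indeed,
$$\Omega\bigl(\chi u_0+(1-\chi)u\bigr)=\chi\Omega(u_0)+(1-\chi)\Omega(u)+(u_0-u)\,\beta\wedge d\chi,$$
so we need only a cut-off function $\chi$ with $\beta\wedge d\chi$ small. Let $\delta_i$ be the distance to the $i$th piece of $Z$. Then $\beta\wedge d\delta_i=O(\delta_i)$: both factors are $O(\delta_i)$ in the direction of the curve, and $\beta$ itself is $O(\delta_i)$ where the nearest point is an end or an isolated point. Let $\kappa=1$ on $(-\infty,1]$ and $\kappa=0$ on $[2,\infty)$. The function $\chi=1-\prod_i\kappa(-\varepsilon\log\delta_i)$ satisfies $\beta\wedge d\chi=O(\varepsilon)$.

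\smallskip
We say that $F$ is \emph{tame along} a tame graph $\Lambda\supset\partial F$ if $F$ is smooth and, near each vertex on $F$, it lies in the flat disc and $u=\pm1$.

\begin{lemm}\label{drag}
Let $\Lambda\supset L\cup\partial F$ be a Legendrian graph each of whose components lies in $F$ or misses $F$, and let $u\ne0$ at the vertices. Let an isotopy take a union $\Lambda'\supset L$ of components of $\Lambda$ to a tame graph $\Lambda_1$. Then some equivalence of $(L,F)$ takes $\Lambda'$ to $\Lambda_1$, keeps the number of zeros of $u$ on each edge, and makes $F$ tame along the image of $\Lambda$.
\end{lemm}

\begin{proof}
Perturb $u$ so that it does not vanish at the subdivision points either. First we make $F$ tame. Deform $\Lambda$ slightly to a tame graph, keeping the vertices, the tangent vectors at them, and the edges that are tame already. The displacement vanishes to first order at the vertices, so it extends to a $C^1$-small isotopy of $F$. At a vertex, $X$ is transverse to the flat disc because $u\ne0$. Push $F$ into these discs, smooth it relative to $\Lambda$ by a $C^1$-small isotopy, and splice $u$ with $\pm1$ at the vertices.

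Now apply Lemma~\ref{extend} to $\Lambda'$. Outside the vertices, $\Psi_\tau$ carries $X$ to a contact field transverse to $\Psi_\tau(F)$. Near the vertices of $\Lambda'$ its Hamiltonian is still $\pm1$ on the surface, so all the surfaces $\Psi_\tau(F)$ are convex. At an interior vertex $\Psi_\tau$ need not be $C^1$. But there the surface is a smoothly moving flat disc, so we can reparametrize the isotopy to be smooth. Finally, repeat the first paragraph to make the other components tame again.
\end{proof}

\subsection{Skeletons}

\begin{defi}
A \emph{skeleton} of $(F,u)$ is a Legendrian graph $G$ with $\partial F\subset G\subset F$ such that $u$ has no zeros at the vertices and at most one on each edge, and every face is an open disc whose boundary walk passes through a zero of $u$ exactly twice.
\end{defi}

\begin{prop}\label{exist}
Let $F$ be tame along $\partial F$, with at most one zero of $u$ on each edge. After an equivalence fixed on $\partial F$ and confined to a given neighbourhood of $F$, the surface has a skeleton with no new vertices on $\partial F$.
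\end{prop}

\begin{proof}
Let $\Gamma=\{u=0\}$. Outside $\Gamma$ we have $d(\beta/u)=\Omega(u)/u^2$. This is an area form, and its integral is infinite near each point of $\Gamma$, on either side. By Stokes' theorem, $\Gamma$ meets every component of $F$.

Triangulate $F$ transversely to $\Gamma$ so that each edge meets $\Gamma$ at most once and each triangle meets it in at most one arc. As long as some face misses $\Gamma$, erase an edge between such a face and a face meeting $\Gamma$. Then slide the ends of the interior edges along $\partial F\setminus\Gamma$ to the given vertices, and subdivide any loops. We obtain a graph $G$ with all the required properties, except that its interior edges are not Legendrian.

Push $F$ into the flat discs at the new vertices. Make the interior edges radial near the vertices and tangent to $\ker\beta$ near $\Gamma$. Then $\beta/u$ is a smooth form on each of them. Both faces adjacent to an edge $e$ meet $\Gamma$, so we can move $e$ to either side, towards $\Gamma$, sweeping out any prescribed area. In this way we achieve $\int_e\beta/u=0$ for every $e$.

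The primitives of $-\beta/u$ on the edges now extend to a smooth twisted function on $F$ that vanishes on $\partial F$ and near the vertices. Its graph in the thickening $F\times\mathbb R$ is equivalent to $F$, and the copy of $G$ in this graph is Legendrian.
\end{proof}

\begin{prop}\label{unique}
Let a convex surface $F$ be standard along a rectangular skeleton $G$, and let $L\cap F\subset G$. Let $\psi_\tau$ be a smooth isotopy of $\mathbb S^3$ supported away from $G\cup L$. If $F'=\psi_1(F)$ is convex, then $(L,F)$ and $(L,F')$ are equivalent.
\end{prop}

\begin{proof}
By splicing we may assume that $F$ and $F'$ have the same dividing function $u$ near $G$.

\step1 Replace the faces by smooth discs with standard collars.

This step takes place near $G$ and is performed on both surfaces at once. In each face take a smooth simple closed curve $c$ running close to the boundary. Let it follow a leaf of $\ker\beta$ past each of the two zeros, be short near the vertices, and be $C^1$-close to the edges elsewhere. Since the edges are Legendrian, $\int_c|\beta/u|$ can be made as small as we like. Put $I=\int_c\beta/u$.

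Near a zero of $u$ on $c$ there are coordinates in which $\beta/u=dy/z$ and $c$ is the $z$-axis. Fix a function $\kappa$ supported in $[1,2]$ with $\int\kappa'(z)\,dz/z=-1$, the integral being taken in the direction of $c$. Replace $c$ there by the curve $y=\delta I\kappa(z/\delta)$, with $\delta>0$ small. Now $\int_c\beta/u=0$, and $\int_c|\beta/u|$ is still small. As in Proposition~\ref{exist}, passing to the graph of a small function supported near $c$ makes $c$ Legendrian.

Take coordinates near $c$ as in the definition of a standard collar. The Hamiltonian of $\partial_t$ has two simple zeros on $c$, and so has $u$. By sliding the coordinates we can make these two functions equal on $c$. Then the annulus $t=0$ is transverse to $X$ along $c$, and we push $F$ into it.

Let $D$ be the union of the discs bounded by the curves $c$ in the faces. These discs have standard collars, and $\psi_\tau$ is the identity near the collars and near $F\setminus D$.

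\step2 Compare discs lying in the same balls.

Let $V$ be a union of disjoint balls, one for each face, that misses $(F\cup L)\setminus D$. Let $D_0$ and $D_1$ be systems of smooth convex discs, one properly embedded in each ball, with the same collars as $D$. Splicing along $\partial D$ gives dividing functions $u_i$ on $D_i$ that equal $u$ near the boundary. So the surfaces $F_i=(F\setminus D)\cup D_i$ are convex. We claim that $(L,F_0)$ and $(L,F_1)$ are equivalent.

By (F1), the zero set of $u_i$ in each disc is a single arc. Identify $D_1$ with $D_0$, identically near the boundary, so that these arcs match. After multiplying $\beta_1$ and $u_1$ by a positive function we have $u_1=u_0$. Since~\eqref{omega} is linear in $\beta$, all the forms
$$(1-\lambda)\beta_0+\lambda\beta_1+u_0\,dt,\qquad\lambda\in[0,1],$$
are contact. Gray's theorem gives a contactomorphism $\Phi:D_1\times\mathbb R\to D_0\times\mathbb R$ that commutes with translations and is the identity near the boundary. Thus $\Phi(D_1)$ is a graph in the thickening of $D_0$. It differs from $D_0$ only over subdiscs bounded by Legendrian circles of the collars, so it lies in $V$ if the thickening is narrow. Replacing $F_0$ by an equivalent surface, we may assume that $\Phi(D_1)=D_0$.

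Restrict $\Phi$ to a neighbourhood of $D_1$ and extend it by the identity near $\partial V$. The discs cut $V$ into balls, so $\Phi$ extends further to a diffeomorphism of $V$. By (F1) and (F3) we can correct it inside these balls to make it contact. Extended by the identity, it is a contactomorphism of $\mathbb S^3$ taking $(L,F_1)$ to $(L,F_0)$. The claim follows from~(F4).

\step3 Discretize the isotopy.

Let $V$ be a thin tubular neighbourhood of $D$. By compactness there are $0=\tau_0<\dots<\tau_m=1$ such that both $\psi_{\tau_i}(D)$ and $\psi_{\tau_{i+1}}(D)$ are properly embedded in $\psi_{\tau_i}(V)$. For $0<i<m$, make the discs $\psi_{\tau_i}(D)$ convex by (F2), with perturbations small enough to keep these inclusions. Now apply Step~2 $m$ times.
\end{proof}

\subsection{Proof of part (ii) of Theorem~\ref{main}}
At each step we replace $(L,F)$ by an equivalent pair and keep the notation.

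\step1 Take $L$ to $\widehat R$ and distribute the zeros.

By Lemma~\ref{drag} we may assume that $L=\widehat R$. By~\eqref{tb} and the hypothesis, no component of $L\cap F$ carries more zeros of $u$ than it has edges. Turn the edges at the vertices, by flows of the form~\eqref{turn}, until $L$ is smooth. Slide the zeros into the interiors of distinct edges, and turn the edges back. Lemma~\ref{drag} carries $F$ along. Subdivide the other components of $\partial F$ so that their edges also have at most one zero each, and make $F$ tame along $\partial F$.

\step2 Find a rectangular skeleton.

Proposition~\ref{exist} gives a skeleton $G$. By Proposition~\ref{rect}, the graph $G\cup\widehat R$ is isotopic, relative to $\widehat R$, to a rectangular one. By Lemma~\ref{drag} we may therefore assume that the skeleton $G$ is rectangular and that $F$ is tame along it.

\step3 Make $F$ standard along $G$.

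Along an edge without zeros, $X$ is transverse to $\xi_+$. On an edge with a zero, choose the sign so that $u$ goes from $-1$ to $1$ as $s$ increases. By sliding, make $u$ non-decreasing, with its zero at $s=1/2$. On the basis $\partial_s$, $(1-s)\partial_\theta+s\partial_\varphi$ of $\xi_-$, the form $H\,d\alpha+\alpha\wedge dH$ takes the value
$$(1-2s)u-2s(1-s)u_s<0.$$
So along this edge $X$ is transverse to $\xi_-$.

At each vertex take a surface~\eqref{model} in which $f=0$ in the directions of the edges, with $f'=-1$ for edges of the first kind and $f'=1$ for those of the second. It is tangent to $\xi_+$ and $\xi_-$, respectively, along these edges. Join these surfaces by smooth strips along the edges with the same tangency. The result is transverse to $X$ along $G$, and we push $F$ into it.

\step4 Make the graph connected.

Each component of $F\cup\widehat R$ contains exactly one component of $G\cup\widehat R$, since the faces are discs. From one of its vertices on $B_1$ we can enter any adjacent component of $\mathbb S^3\setminus(F\cup\widehat R)$ along a fibre in a generic direction. For a closed component of $F$ this holds because $f$ in~\eqref{model} takes both signs. In the other cases there is only one adjacent component.

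Hence we can make $G\cup\widehat R$ connected by adding disjoint Legendrian arcs that start and end in this way and otherwise miss $F\cup\widehat R$. By Proposition~\ref{rect} and Lemma~\ref{extend}, an isotopy of $\mathbb S^3$ supported away from $G\cup\widehat R$ makes the enlarged graph $\Lambda$ rectangular. The moving vertices do not lie on $F$, so near $F$ this isotopy is smooth and contact.

\step5 Read off the diagram.

Apply Proposition~\ref{read} to $\Lambda$ and $F$, obtaining $\Pi$ and $F'$. By part~(i), $\widehat\Pi$ is convex. Since convexity is $C^1$-open, we can choose $F'$ to be convex, with $(\widehat R,F')$ equivalent to $(\widehat R,\widehat\Pi)$. By Proposition~\ref{unique}, $(\widehat R,F)$ is equivalent to $(\widehat R,F')$. This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Ben} D.\,Bennequin. Entrelacements et \'equations de Pfaff. \emph{Ast\'erisque} \textbf{107--108} (1983), 87--161.

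\bibitem{Col} V.\,Colin. Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{324} (1997), 659--663.

\bibitem{Dyn} I.\,Dynnikov. Arc-presentations of links: monotonic simplification. \emph{Fund. Math.} \textbf{190} (2006), 29--76.

\bibitem{DP0} I.\,Dynnikov, M.\,Prasolov. Bypasses for rectangular diagrams. Proof of Jones' conjecture and related questions. arXiv:1206.0898.

\bibitem{DP1} I.\,Dynnikov, M.\,Prasolov. Rectangular diagrams of surfaces: representability. \emph{Sb. Math.} \textbf{208} (2017), 791--841; arXiv:1606.03497.

\bibitem{DP2} I.\,Dynnikov, M.\,Prasolov. Rectangular diagrams of surfaces: distinguishing Legendrian knots. \emph{J. Topol.} \textbf{14} (2021), 701--860; arXiv:1712.06366.

\bibitem{DP3} I.\,Dynnikov, M.\,Prasolov. Rectangular diagrams of surfaces: the basic moves. arXiv:2011.04995.

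\bibitem{DP4} I.\,Dynnikov, M.\,Prasolov. Rectangular diagrams of Giroux convex surfaces. \emph{Proc. Steklov Inst. Math.} \textbf{325} (2024), 136--162.

\bibitem{Eli} Ya.\,Eliashberg. Contact 3-manifolds twenty years since J.\,Martinet's work. \emph{Ann. Inst. Fourier} \textbf{42} (1992), 165--192.

\bibitem{Ge} H.\,Geiges. \emph{An introduction to contact topology}. Cambridge University Press, 2008.

\bibitem{Gi} E.\,Giroux. Convexit\'e en topologie de contact. \emph{Comment. Math. Helv.} \textbf{66} (1991), 637--677.

\bibitem{Ho} K.\,Honda. On the classification of tight contact structures I. \emph{Geom. Topol.} \textbf{4} (2000), 309--368.

\bibitem{Kan} Y.\,Kanda. On the Thurston--Bennequin invariant of Legendrian knots and non exactness of Bennequin's inequality. \emph{Invent. Math.} \textbf{133} (1998), 227--242.

\bibitem{Pra} M.\,Prasolov. Rectangular diagrams of Legendrian graphs. arXiv:1412.2267.

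\bibitem{Sav} D.\,Savitt. Polynomials, meanders, and paths in the lattice of noncrossing partitions. arXiv:math/0606169.

\end{thebibliography}

\end{document}
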